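# An elementary proof of the Hantáková–Roth theorem on special α-limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hantáková and Roth determined when a special α-limit set of an interval map fails to be closed, and which points of its closure are missing. Their proof rests on the Sharkovsky–Blokh classification of maximal ω-limit sets. We give a short proof of the full theorem that uses only the intermediate value theorem, compactness and the pigeonhole principle. We then recover its main consequences. We also construct a $C^\infty$ map with a non-closed special α-limit set, which disproves their conjecture that no $C^1$ example exists.

## 1. Introduction

Let $f:I\to I$ be a continuous map of a compact interval. A *backward branch* of $y$ is a sequence $(y_n)_{n\ge0}$ with $y_0=y$ and $f(y_{n+1})=y_n$. The *special α-limit set* $s\alpha(y)$ consists of all limit points (limits of subsequences) of all backward branches of $y$.

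Write $\mathrm{Per}$ and $\mathrm{Rec}$ for the sets of periodic and recurrent points. The set $\overline{\mathrm{Rec}}$ is the *Birkhoff center*. Put $\mathrm{Orb}(A)=\bigcup_{n\ge0}f^n(A)$.

A *cycle of intervals of period $m$* is a set $\mathrm{Orb}(K)$, where $K$ is a nondegenerate closed interval, $K,\dots,f^{m-1}(K)$ are pairwise disjoint, and $f^m(K)=K$. A *maximal solenoidal set* is the intersection of a nested sequence of cycles of intervals whose periods tend to infinity.

The main theorem of [HR] (Theorem 33 there) is the following.

**Theorem A (Hantáková–Roth).** *If $y$ lies in no maximal solenoidal set, then $s\alpha(y)$ is closed. If $y$ lies in a maximal solenoidal set $Q$, then*
$$\overline{s\alpha(y)}\setminus s\alpha(y)=Q\cap\big(\overline{\mathrm{Rec}}\setminus\mathrm{Rec}\big).$$
*Thus $s\alpha(y)$ is not closed if and only if $y$ lies in a maximal solenoidal set that contains a nonrecurrent point of the Birkhoff center.*

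### Previous work

Hero [H] introduced special α-limit sets and showed that their union is the attracting center studied by Xiong [X]. Kolyada, Misiurewicz and Snoha [KMS] proved that these sets are closed when $\mathrm{Per}$ is closed, and conjectured that they are always closed. Hantáková and Roth proved Theorem A and refuted the conjecture with a map of Chu and Xiong [CX].

The proof in [HR] places a point of $\overline{s\alpha(y)}$ in a maximal ω-limit set and treats each type of such set separately. It uses:

- the classification of maximal ω-limit sets;
- Blokh's models for basic and solenoidal sets [B];
- the covering properties of transitive interval maps;
- the results of Hero and Xiong;
- the periodic orbit theorem [KMS, Theorem 3.2], and a separate analysis of preperiodic points.

I know of no other proof. Later work on backward limit sets [FHO, JO] also relies on Blokh's theory, and [JO] quotes the characterization from [HR].

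### What is new

Sections 2–4 prove Theorem A without assuming any of these results, or any other theorem of dynamics. One construction replaces the classification. For a missing point $x$ and nearby periodic points $p$, the sets $\overline{\mathrm{Orb}((x,p])}$ are cycles of intervals. We show directly that their periods are unbounded, so they generate the required solenoidal set.

Section 5 derives the main consequences found in [HR]. Section 6 proves the following result, which to my knowledge is new. It refutes the conjecture in [HR, §6] that all special α-limit sets of a $C^1$ interval map are closed.

**Theorem B.** *Some $C^\infty$ interval map has a special α-limit set that is not closed.*

Several ingredients are borrowed and reproved here. Orbits of one-sided neighborhoods are a classical tool of Sharkovsky and Blokh. Lemma 2 is known [CH, H, X], and the first half of its proof is standard [BC, Chapter IV]. Step 3 of Proposition 4 proves the case of [KMS, Theorem 3.2] that we need. Observation (C) is used in [HR], and the proofs of Lemma 6(b),(c) adapt and shorten arguments from that paper.

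## 2. Orbits of intervals

A set $A$ is *invariant* if $f(A)\subset A$. We call $z$ a *preimage* of $y$ if $f^n(z)=y$ for some $n\ge0$. We say that $x$ is a *limit from the right* of a set if that set meets $(x,x+\varepsilon)$ for every $\varepsilon>0$. All one-sided statements have mirror images.

We use two observations.

**(C) Chaining.** *Suppose that $x\notin Z$ and that every point of $Z$ has preimages in $Z$ arbitrarily close to $x$. If $Z$ contains a preimage $z_0$ of $y$, then $x\in s\alpha(y)$.*

Indeed, choose successively a preimage $z_{j+1}\in Z$ of $z_j$ with $|z_{j+1}-x|<|z_j-x|/2$. These points form a subsequence of a backward branch of $y$.

**(P) Pigeonhole.** *If $E$ is finite and $x\in f^j(E)$ for infinitely many $j$, then $x$ is periodic.*

Indeed, $x=f^i(e)=f^j(e)$ for some $e\in E$ and some $i<j$.

**Lemma 1.** *Let $U$ be an interval with $f^m(U)\cap U\ne\emptyset$ for some $m\ge1$, and let $W=\mathrm{Orb}(U)$. If $x$ is not periodic and $x\in f^j(\overline W)$ for all $j\ge0$, then $x\in W$.*

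*Proof.* The set $\bigcup_{k\ge0}f^{km}(U)$ is an interval, because consecutive terms of the union meet. So $W$ is a union of $m$ intervals, and $E=\overline W\setminus W$ is finite. If $x\notin W$, the invariance of $W$ gives $x\in f^j(E)$ for all $j$. This contradicts (P). ∎

**Lemma 2.** *We have $\overline{\mathrm{Rec}}=\overline{\mathrm{Per}}$, and this set contains every $s\alpha(y)$.*

*Proof.* Let $J$ be an interval neighborhood of a point $x$, containing no periodic point. We must show that $x$ is not recurrent and lies in no $s\alpha(y)$.

For each $n\ge1$, the function $f^n-\mathrm{id}$ has constant sign on $J$. A *return* is a pair of points $t,f^m(t)\in J$ with $m\geq1$. If a return moves right, meaning $f^m(t)>t$, then $f^{km}>\mathrm{id}$ on $J$ for all $k\ge1$. This follows by induction from
$$f^{(k+1)m}(t)=f^{km}(f^m(t))>f^m(t)>t.$$
Likewise, a return of time $n$ that moves left gives $f^{kn}<\mathrm{id}$ on $J$ for all $k\geq1$. Both cannot occur, as $f^{mn}$ shows. By symmetry, assume that all returns move right.

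The successive visits of the forward orbit of $x$ to $J$ increase strictly from $x$. So $x$ is not recurrent.

Suppose that $x$ is a limit point of a backward branch. Its successive visits $t_1>t_2>\cdots$ to $J$ then converge to $x$. Let $U=(x,t_1]$, which contains $t_1$ and $t_2$, and let $W=\mathrm{Orb}(U)$. Each $f^j(W)$ contains the whole branch, so the compact set $f^j(\overline W)$ contains $x$. By Lemma 1, $x$ has a preimage in $U$. This is a return that moves left, a contradiction. ∎

**Lemma 3.** *Let $x$ be a limit from the right of periodic points, and let $p>x$ be periodic. Then $M=\overline{\mathrm{Orb}((x,p])}$ is a cycle of intervals, and every nonperiodic point of $M$ has a preimage in $(x,p]$.*

*Proof.* Put $U=(x,p]$ and $W=\mathrm{Orb}(U)$. Each point of $U$ lies in an interval $[q,p]\subset U$ with $q$ periodic. If $N\ge1$ is a common period of $q$ and $p$, then $f^N([q,p])\supset[q,p]$. Hence $U\subset f(W)$, so $f(W)=W$ and $f(M)=M$. Lemma 1 now gives the second assertion.

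Every interval $f^j(U)$ meets the finite orbit of $p$. So $W$, and hence $M$, has finitely many components, each meeting that orbit. Therefore $f$ permutes the components of $M$ cyclically. It maps each one onto the next because $f(M)=M$. The component containing $U$ is nondegenerate. ∎

## 3. A missing point generates a solenoidal set

**Proposition 4.** *Let $x$ be a limit from the right both of periodic points and of preimages of $y$. If $x\notin s\alpha(y)$, then some maximal solenoidal set contains both $x$ and $y$.*

*Proof.* Choose periodic points $p_n>x$ decreasing to $x$. By Lemma 3, the sets
$$M_n=\overline{\mathrm{Orb}((x,p_n])}$$
are nested cycles of intervals, and each contains $x$ and $y$. It suffices to show that their periods are unbounded.

Let $I_n=[a_n,b_n]$ be the component of $M_n$ containing $x$. These intervals are nested, and $b_n\ge p_n>x$. Write $\bigcap_nI_n=[a,b]$.

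*Step 1: $b=x$.* Suppose that $b>x$, and let $Z$ be the set of nonperiodic points of $(x,b)$. By Lemma 3, each point of $Z$ has a preimage in every $(x,p_n]$. That preimage is again nonperiodic, so it lies in $Z$ when $n$ is large.

The interval $(x,b)$ contains infinitely many preimages of $y$. Only finitely many are periodic, since those lie on a periodic orbit through $y$. So $Z$ contains a preimage of $y$. Now (C) gives $x\in s\alpha(y)$, a contradiction.

From now on suppose that the periods are bounded. Then some iterate $g=f^m$, $m\ge1$, satisfies $g(I_n)=I_n$ for all $n$. In particular, $[a,x]$ is $g$-invariant.

*Step 2: $x$ is periodic.* Fix $j\ge1$ and choose $t_n\in I_n$ with $g^j(t_n)=b_n$. Since $b_n\notin[a,x]$, we have $t_n\notin[a,x]$. So a subsequence of $(t_n)$ converges to $a$ or to $x$. As $b_n\to x$, we get $x\in g^j(\{a,x\})$. This holds for all $j$, so $x$ is periodic by (P).

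*Step 3: a contradiction.* Replace $m$ by a multiple so that $g(x)=x$. Consider the closed set
$$Y=\{t: f^i(t)=y\text{ for some }0\le i<m\}.$$
The $g$-orbit of every preimage of $y$ meets $Y$. Also $x\notin Y$: otherwise $y$ would lie on the periodic orbit of $x$, giving $x\in s\alpha(y)$. Hence $[x,b_n]\cap Y=\emptyset$ for all large $n$.

For each such $n$, follow the $g$-orbit of a preimage of $y$ in $(x,p_n]$. It stays in $I_n$, so it meets $Y$ to the left of $x$. In particular, $c=\max\{t\in Y:t<x\}$ exists. Let $w_n$ be the first point of this orbit to the left of $x$. Then $w_n\in g([x,b_n])$, so $w_n\to x$.

For some $j\ge0$ we have $g^j(w_n)\le c$, while $g^j(x)=x$. By the intermediate value theorem, every point of $[c,x)$ has a preimage in $[w_n,x)$. Since $c$ is a preimage of $y$, (C) with $Z=[c,x)$ gives $x\in s\alpha(y)$, a contradiction. ∎

## 4. Inside a solenoidal set

Let $Q=\bigcap_nM_n$ be a maximal solenoidal set, where the nested cycles $M_n$ have periods $m_n\to\infty$. By compactness $f(Q)=Q$, so every point of $Q$ has a backward branch in $Q$.

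A *trajectory in $Q$* is a forward orbit or a backward branch contained in $Q$. It runs cyclically through the components of each $M_n$, so it visits each of them infinitely often.

**Lemma 5.** *The terms of a trajectory in $Q$ are distinct, so $Q$ contains no periodic point. An interval containing three terms of such a trajectory contains a component of some $M_n$.*

*Proof.* Two terms whose indices differ by $j\ge1$ lie in different components of $M_n$ as soon as $m_n>j$. So for large $n$, three given terms lie in three different components. The middle component is contained in the interval. ∎

**Lemma 6.**

(a) *A maximal solenoidal set that meets $Q$ equals $Q$.*

(b) *Every trajectory in $Q$ has $S=Q\cap\mathrm{Rec}$ as its set of limit points. The set $Q\cap s\alpha(y)$ equals $S$ if $y\in Q$, and is empty otherwise.*

(c) *If $y\in Q$, then $Q\cap\overline{\mathrm{Per}}\subset\overline{s\alpha(y)}$.*

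*Proof.* (a) Let $Q'=\bigcap_kM'_k$ be a maximal solenoidal set, and let $t\in Q\cap Q'$. A component of $M'_k$ contains three terms of the orbit of $t$, hence a component of some $M_n$. By invariance, $M'_k\supset M_n\supset Q$. So $Q'\supset Q$, and symmetry gives equality.

(b) Let $x$ be a limit point of one trajectory in $Q$. By Lemma 5, every neighborhood of $x$ contains a component of some $M_n$. Therefore $x$ is a limit point of every trajectory in $Q$. So all these trajectories have the same limit set. A point of $Q$ belongs to that set exactly when it is a limit point of its own forward orbit, so the set is $S$.

It remains to show that a backward branch with a limit point $x\in Q$ lies in $Q$. Its limit set is invariant, so it contains the orbit of $x$. That orbit is an infinite subset of $M_n$, so it contains an interior point of $M_n$. Thus arbitrarily late terms of the branch lie in $M_n$, and by invariance all terms do. This holds for every $n$.

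(c) Let $x\in Q\cap\overline{\mathrm{Per}}$. By (b), we may assume that $x$ is not recurrent. By symmetry, assume that $x$ is a limit from the right of periodic points.

Let $[a_n,b_n]$ be the component of $M_n$ containing $x$. Since $Q$ contains no periodic point, $b_n\to x$. So we can fix $n$ such that no $f^j(x)$ with $j\ge1$ lies in $[x,b_n]$.

Let $p>x$ be periodic, and let $k\ge1$ be a common multiple of its period and $m_n$. Both $f^k(x)$ and $f^{2k}(x)$ lie in $[a_n,b_n]$, hence to the left of $x$. Let $h$ be whichever of $f^k,f^{2k}$ has the smaller value at $x$. Then
$$h([x,p])\supset[h(x),p]\supset[x,p].$$
The interval $[h(x),p]$ contains $x$, $f^k(x)$ and $f^{2k}(x)$. By Lemma 5 it contains a component of some $M_N$, and hence a preimage of $y$.

By the displayed inclusions, we can pull this preimage back under $h$ indefinitely within $[x,p]$. So $s\alpha(y)$ meets $[x,p]$. Now let $p\to x$. ∎

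**Proof of Theorem A.** Let $x\in\overline{s\alpha(y)}\setminus s\alpha(y)$. By symmetry, assume that $x$ is a limit from the right of points of $s\alpha(y)$. Each of these points is a limit of preimages of $y$ and, by Lemma 2, of periodic points. By Proposition 4, $x$ and $y$ lie in a common maximal solenoidal set. This proves the first assertion.

If $y\in Q$, that common set is $Q$ by Lemma 6(a). So $\overline{s\alpha(y)}\setminus s\alpha(y)\subset Q$. Lemmas 2 and 6 give
$$Q\cap\overline{s\alpha(y)}=Q\cap\overline{\mathrm{Rec}},\qquad Q\cap s\alpha(y)=Q\cap\mathrm{Rec}.$$
Taking the difference proves the formula. ∎

## 5. Consequences

The results in this section are also due to Hantáková and Roth [HR, §§5.2–5.3]. Put
$$\mathrm{SA}=\bigcup_ys\alpha(y),\qquad D=\bigcup_QQ\cap\big(\overline{\mathrm{Rec}}\setminus\mathrm{Rec}\big),$$
where $Q$ ranges over all maximal solenoidal sets.

**Corollary 7.** *The following are equivalent:*

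1. *some $s\alpha(y)$ is not closed;*
2. *$\mathrm{SA}$ is not closed;*
3. *$\mathrm{SA}\subsetneq\overline{\mathrm{Rec}}$;*
4. *$D\ne\emptyset$.*

*Proof.* Theorem A gives (1)⇔(4). Since $\mathrm{Per}\subset\mathrm{SA}$, Lemma 2 gives $\overline{\mathrm{SA}}=\overline{\mathrm{Rec}}$, so (2)⇔(3). Lemma 6(b) gives $D\cap\mathrm{SA}=\emptyset$, so (4)⇒(3).

For (3)⇒(4), let $x\in\overline{\mathrm{Rec}}\setminus\mathrm{SA}$. Then $x$ is not periodic, but it is a limit of periodic points $p$, say from the right. By Lemma 3, $x$ has a preimage in each $(x,p]$. Proposition 4 with $y=x$ puts $x$ in some $Q$. By Lemma 6(b), $x$ is not recurrent. So $x\in D$. ∎

*Remark on terminology.* In [HR], conditions (2) and (3) are stated for the attracting center, which equals $\mathrm{SA}$ by [H]. Condition (4) is stated for *solenoidal ω-limit sets*, that is, maximal ω-limit sets without periodic points.

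The two forms of (4) agree. Every solenoidal ω-limit set lies in some $Q$ [B, Assertion 4.2]. Conversely, by results of Sharkovsky, every point of $\overline{\mathrm{Rec}}$ lies in a maximal ω-limit set [S, BC]. An ω-limit set that meets $Q$ contains an interior point of each $M_n$, as in Lemma 6(b). It therefore lies in $Q$ and contains no periodic point. These citations are needed only to match the wording of [HR].

**Corollary 8.** *Every $s\alpha(y)$ is both $F_\sigma$ and $G_\delta$.*

*Proof.* By Theorem A and Lemma 6(b), $s\alpha(y)$ is either closed or equal to $(\overline{s\alpha(y)}\setminus Q)\cup S$, where $Q$ and the limit set $S$ are closed. ∎

**Corollary 9.** *If $f$ is piecewise monotone, then every $s\alpha(y)$ is closed.*

*Proof.* Let $T$ be a finite set dividing $I$ into intervals on which $f$ is monotone. By Theorem A and Lemma 2, it suffices to show that each $x\in Q\cap\overline{\mathrm{Per}}$ is recurrent. Say $x$ is a limit from the right of periodic points. As in Lemma 6(c), $b_n\to x$.

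Let $O=\mathrm{Orb}(\{x\}\cup(T\cap Q))$, and take any $n$ so large that $T\cap M_n\subset Q$. Let $H$ be the union of the convex hulls of $O\cap J$, over the components $J$ of $M_n$. Between two points of $O\cap J$, the map $f$ attains its maximum and minimum at points of $O$. Hence $H$ is invariant.

The infinite orbit of $x$ meets the interior of $H$. So every periodic point close enough to $x$ has an iterate in $H$, and therefore lies in $H$. It follows that $O$ meets $(x,b_n]$.

Letting $n\to\infty$, we see that $x$ is a limit point of one of the finitely many orbits forming $O$. By Lemma 6(b), $x$ is recurrent. ∎

## 6. A smooth example

We prove Theorem B on $I=[-2,2]$. The construction is a variant of the period-doubling map in [CX]. Smooth period-doubling maps with wandering intervals go back to Misiurewicz and Smítal [MS].

**The intervals.** For $n\ge0$ put
$$r_n=1+2^{-n},\qquad J_n=[-r_n,r_n],\qquad K_n=[r_n-2^{-n-2},\,r_n].$$
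Then $J_{n+1}$ and $K_n$ are disjoint subintervals of $J_n$.

Start with $L_0=I$. Let $\phi_n$ be the increasing affine map taking $J_n$ onto $L_n$, and put $L_{n+1}=\phi_n(K_n)$. Then
$$L_n=[2-\ell_n,2],\qquad 0<\ell_{n+1}\le2^{-n-3}\ell_n.$$

Let $\theta_n$ be the increasing affine map taking $K_n$ onto $J_{n+1}$, and put $\delta_n=2^{-2n-5}$. The slope of $\theta_n$ is less than $2^{n+4}$. So $\theta_n$ maps the $\delta_n$-neighborhood of $K_n$ into $J_n$.

**The map.** Choose smooth bump functions $\chi_n,\eta_n:\mathbb R\to[0,1]$, equal to $1$ on $K_n$ and $\{-r_n\}$ respectively, and supported in the $\delta_n$-neighborhoods of these sets. Choose them with $k$-th derivatives $O_k(\delta_n^{-k})$. All these neighborhoods are pairwise disjoint, and those of index $n$ miss $J_{n+1}$. Define
$$u_n=(2-\phi_n\circ\theta_n)\,\chi_n+\ell_n\eta_n,\qquad f=2-\sum_{n\ge0}u_n.$$

We have $0\le u_n\le\ell_n$, and the slope of $\phi_n\circ\theta_n$ is at most $\ell_n/\delta_n$. Hence $\|u_n\|_{C^k}=O_k(\ell_n\delta_n^{-k})$. For every $k$, this bound is summable in $n$ by the ratio test. So $f$ is $C^\infty$.

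On $J_n$, only terms of index at least $n$ contribute, and at most one does so at each point. Also $f=2$ on $[-1,1]$. Therefore
$$f(-r_n)=\phi_n(-r_n),\qquad f(J_n)=L_n,\qquad f|_{K_n}=\phi_n\circ\theta_n.\tag{1}$$
In particular, $f(I)=I$.

**The dynamics.** We claim that $f^{2^n-1}=\phi_n^{-1}$ on $L_n$. This is trivial for $n=0$. If it holds for $n$, then $f^{2^n}=\phi_n^{-1}\circ f$ on $J_n$, and (1) gives
$$f^{2^n}(-r_n)=-r_n,\quad f^{2^n}(J_n)=J_n,\quad f^{2^n}(J_{n+1})=K_n,\quad f^{2^n}|_{K_n}=\theta_n.\tag{2}$$
So on $L_{n+1}$ we have $f^{2^{n+1}-1}=\theta_n\circ\phi_n^{-1}$. This is the increasing affine map onto $J_{n+1}$, namely $\phi_{n+1}^{-1}$. The claim follows by induction, and (2) holds for all $n$.

By (2), $f^{2^n}$ interchanges the disjoint subintervals $J_{n+1}$ and $K_n$ of $J_n$. By induction, the sets $\mathrm{Orb}(J_n)$ are nested cycles of intervals of periods $2^n$. Their intersection is a maximal solenoidal set containing $-1$.

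The point $-1$ is the limit of the periodic points $-r_n$. It is not recurrent: every $j\ge1$ is an odd multiple of some $2^n$, and then $f^j(-1)\in K_n\subset(1,2]$. By Theorem A,
$$-1\in\overline{s\alpha(-1)}\setminus s\alpha(-1).$$
This proves Theorem B. ∎
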